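# Sharpness of the phase transition for cluster detection in networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a connected cluster of nodes with elevated mean in a network observed in Gaussian noise, and prove that the problem has a sharp phase transition on every graph. Suppose that loopless paths of some fixed length and known starting node can be detected with small enough risk. Then, at a slightly larger amplitude, the risk decays exponentially in the length of the path. How small the risk must be does not depend on the graph. When degrees are bounded, all connected clusters of logarithmic size and unknown location can then be detected in polynomial time. In the lattice, this identifies the exact minimax threshold for path detection in every dimension $d\ge3$. At or below the threshold all methods are powerless. Above it, a percolation test that runs in linear time is powerful.

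## 1. Introduction

A random variable is observed at each node of a graph. We wish to decide whether all the variables are noise, or whether their mean is raised to $\theta$ on some unknown connected set of nodes. For clusters in a parametric family, the scan statistic settles the matter (Arias-Castro, Candès and Durand [3]). For clusters of arbitrary shape, there are exponentially many candidates and the answer is much less clear.

Arias-Castro and Grimmett [5] asked whether fast, shape-free methods based on percolation can compete with the scan statistic. They analyzed the largest open cluster (LOC) test, also studied by Langovoy, Wittich and Davies [17], and the upper level set scan of Patil and Taillie [20]. Their model of a nonparametric class is the class of loopless paths in a box of $\mathbb Z^d$. For $d\ge3$, they showed that these tests succeed when $\theta$ exceeds one constant, while by Arias-Castro, Candès, Helgason and Zeitouni [4] all tests fail below a smaller constant. It was left open whether there is a single threshold, and whether a feasible test reaches it.

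For paths with a known starting node, the threshold has been found on trees ([4]; Berger and Peres [7]). In the plane it is zero [4, 7], and Chatterjee and Zeitouni [9] showed that it remains zero when the starting node is unknown. Qian and Saligrama [22] gave efficient tests for connected clusters based on convex relaxation. We know of no exact result for lattices of dimension $d\ge3$, or for general graphs.

We prove three results in the normal location model.

1. On every graph there is a critical amplitude $\theta_c$ for paths with a known starting node. Below it the risk stays away from zero, and above it the risk decays exponentially (Theorem 1).
2. When degrees are bounded, the same $\theta_c$ governs connected clusters of any shape. Above it, a cluster of size $C\log N$ can be detected anywhere in a network of $N$ nodes, in polynomial time (Theorem 2 and Proposition 2).
3. In the setting of [5], $\theta_c$ is the exact minimax threshold. It is attained in linear time by the LOC test applied to blocks instead of nodes (Theorem 3).

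The first two are the statistical counterparts of the sharpness theorems of percolation theory. These are exponential decay of the cluster radius (Menshikov [19]; Aizenman and Barsky [1]) and of the cluster volume (Aizenman and Newman [2]).

The closest earlier result is that of Junk and Lacoin [14], who proved that strong and very strong disorder coincide for directed polymers on $\mathbb Z^d$. In statistical terms, they treat one prior, the graph of a random walk, and they use its Markov property and the order of time. A minimax statement must cover all priors, including the non-Markovian ones of Benjamini, Pemantle and Peres [6]. Moreover, loopless paths may visit common nodes in any order. We therefore use a different argument.

Section 2 sets up the problem. Sections 3, 4 and 5 present the three results, Section 6 concerns computation, and Section 7 is a discussion. Proofs are in the Appendix.

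## 2. Mathematical framework and known detection bounds

Let $G$ be a locally finite graph. Under the null distribution $\mathbb P_0$, the variables $X_v$ at the nodes are i.i.d. standard normal. Under $\mathbb P_K^\theta$, their mean is $\theta$ on the set $K$ and zero elsewhere. For a finite class $\mathcal K$ of nonempty finite sets, the minimax risk is
$$
\gamma(\mathcal K,\theta)=\inf_T\Big[\mathbb P_0(T=1)+\max_{K\in\mathcal K}\mathbb P_K^\theta(T=0)\Big].
$$
It is zero if $\mathcal K$ is empty. A sequence of tests is *asymptotically powerful* if its risk tends to $0$, and *asymptotically powerless* if the lower limit of its risk is at least $1$.

A test is *increasing* if it is non-decreasing in each $X_v$. Such a test loses no power when $K$ or $\theta$ is enlarged. The minimax risk is always attained by an increasing test (Lemma A.1).

Let $\mathcal P_k(v)$ be the class of loopless paths with $k$ nodes whose first node is $v$. Define
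$$
\gamma_k(\theta)=\sup_v\gamma(\mathcal P_k(v),\theta),\qquad
\theta_c(G)=\inf\{\theta>0:\gamma_k(\theta)\to0\text{ as }k\to\infty\}.
$$
On a transitive graph the supremum is superfluous. The risk $\gamma_k(\theta)$ is non-increasing in both $k$ and $\theta$. The following bounds are known [4, 6, 7].

**Lemma 1.** *If all degrees are at most $\Delta\ge2$, then $\theta_c(G)\le\sqrt{2\log(\Delta-1)}$. Also, $\theta_c(\mathbb Z^d)=0$ for $d\le2$, and $\theta_c(\mathbb Z^d)>0$ for $d\ge3$.*

The first bound comes from the scan test and a union bound. For $d\le2$, one uses the statistic $\sum_{0<|v|_1\le r}X_v/|v|_1$. For $d\ge3$, one applies the second moment method to a random path with exponential intersection tails.

## 3. Sharpness of the phase transition

Our main result makes no assumption on the geometry or on the degrees. It also holds for directed graphs, and so covers the oriented lattices of [4].

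**Theorem 1.** *For all $0<\theta<\theta'$ there is $\varepsilon_*=\varepsilon_*(\theta,\theta')>0$ with the following property. If $G$ is any locally finite graph and $\gamma_j(\theta)\le\varepsilon_*$ for some $j$, then*
$$
\gamma_k(\theta')\le e^{-k/j}\qquad\text{for all }k\ge j .
$$
*Consequently, $\inf_k\gamma_k(\theta)>0$ if $\theta<\theta_c(G)$, and $\gamma_k(\theta)$ decays exponentially in $k$ if $\theta>\theta_c(G)$.*

The natural way to obtain exponential decay is to apply a good test to successive pieces of the path. But only the first piece has a known starting node. Guessing the next one costs a factor equal to the volume of a ball of radius $j$, and the hypothesis gives no control of that volume. The theorem says that this cost can be avoided.

Say that $(k,\theta)$ *yields evidence* $D$ if, for every $v$, some increasing test has level at most $e^{-D}$ and power at least $0.9$ under every $\mathbb P_K^\theta$ with $K\in\mathcal P_k(v)$. Theorem 1 follows by iterating the next result.

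**Proposition 1.** *Let $\theta$ lie in a fixed compact subset of $(0,\infty)$. Let $D$ exceed a constant depending only on that subset, and put $\varepsilon=D^{-1/12}$. If $(k,\theta)$ yields evidence $D$, then $(2k,(1+\varepsilon)^2\theta)$ yields evidence $(2-\varepsilon)D$.*

The proof has three steps.

- Either a small increase of $\theta$ already doubles the information in the first half of the path, or two derivatives of that information are small.
- In the second case, consider the last contact between the true path and a sample from the posterior. It can be nearly located by one of $e^{o(D)}$ cuts, chosen *without looking at the data*. Cutting there loses little evidence.
- The part beyond the cut may be treated as if it were observed in fresh noise. The test is restarted there from all nodes at once, with weights given by the posterior.

Following the last point of contact is an idea from Menshikov's proof [19]. The use of a functional inequality to rule out many small influences comes from Kahn, Kalai and Linial [16] and Talagrand [23]. Moments of order slightly above one also play a central role in [14].

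## 4. Clusters of arbitrary shape

A connected set of size $k$ need not contain a path of length more than about $\log k$. Nevertheless, the risk decays exponentially in the size. Let $\mathcal C_k$ be the class of connected sets with $k$ nodes, and let $\mathcal C_k(v)$ consist of those containing $v$.

**Theorem 2.** *Let $G$ be undirected with degrees at most $\Delta$. Suppose that $\gamma_k(\theta)\le e^{-k/j}$ for all $k\ge j$, and let $\theta'>\theta$. There is $c=c(\theta,\theta',j,\Delta)>0$ such that*
$$
\gamma(\mathcal C_k(v),\theta')\le3e^{-ck}\qquad\text{for all }v\text{ and }k .
$$
*If $G$ has $N$ nodes, then $\gamma(\mathcal C_k,\theta')\le3Ne^{-ck}$.*

By Theorem 1, this applies at every amplitude $\theta'>\theta_c(G)$, both to $G$ and, with the same $c$, to all its subgraphs. In a finite piece of $G$ with $N$ nodes, every connected cluster of size at least $C\log N$ is therefore detectable above $\theta_c(G)$. Below $\theta_c(G)$, even arbitrarily long paths with a known starting node cannot be reliably detected.

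## 5. Size of the largest open cluster of blocks

We now take the setting of [5], where the network is $\mathbb V_m=\{1,\dots,m\}^d$. Write $\theta_c=\theta_c(\mathbb Z^d)$.

Fix an amplitude $\theta$ and an integer $\ell$, and tile $\mathbb Z^d$ with cubes of side $\ell$, called *blocks*. To each block that meets $\mathbb V_m$, apply the minimax test at amplitude $\theta$ for the loopless paths of $\ell$ nodes in $\mathbb V_m$ that start in that block. Call the block *open* if this test rejects. The *block LOC test* rejects when there is a connected set of at least $\log m$ open blocks, two blocks being adjacent if they share a face.

**Theorem 3.** *Let $d\ge1$.*

*(a) If $\theta_m\le\theta_c$ and $k_m/m\to0$, then all methods are asymptotically powerless for detecting a loopless path with $k_m$ nodes in $\mathbb V_m$.*

*(b) Let $\theta>\theta_c$ and $\alpha>0$. For a suitable fixed $\ell$, the block LOC test is asymptotically powerful against all connected clusters of size at least $m^\alpha$, whenever $\theta_m\ge\theta$.*

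For paths of length $[m^\alpha]$ with $0<\alpha<1$, this closes the gap between Lemmas 2 and 4 of [5] in every dimension $d\ge3$. The threshold is the single constant $\theta_c\in(0,\infty)$. It does not depend on $\alpha$, and it does not move when the starting node is revealed or the class is enlarged to all connected clusters. No method, the scan test included, has a lower threshold than this percolation test. Note that part (a) includes the critical point.

## 6. Implementation

Since $\ell$ does not depend on $m$, each local test takes bounded time. Up to translation there are boundedly many local tests, which can be prepared once. The open clusters are found by a graph search. The block LOC test thus runs in time $O(m^d)$, the same order as the LOC test of [5].

General networks have no useful blocks, but the problem remains tractable.

**Proposition 2.** *In the setting of Theorem 2, let $G$ have $N$ nodes. There is $C=C(\theta,\theta',j,\Delta)$ such that a test with risk $O(1/N)$ at amplitude $\theta'$, against all connected clusters of size at least $C\log N$, can be constructed and evaluated by a randomized algorithm in $O(N^C)$ arithmetic operations.*

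## 7. Discussion

We have shown that cluster detection has one critical point, and that it is reached by feasible tests. As with the percolation threshold, we have no formula for $\theta_c(\mathbb Z^d)$. Theorem 1 does provide finite certificates for upper bounds on it. Our constants are far from practical.

The proofs use the normal model in an essential way, and we do not treat the other exponential families considered in [5]. We also leave open the problem with known starting node at $\theta=\theta_c$. On the binary tree, detection is possible there [4], while the polymer result of [14] suggests the opposite in the lattice. Finally, we do not know whether the scan test attains $\theta_c$.

## Appendix A: Proofs

**Notation.** We write $|\cdot|$ for the cardinality of a set and for the Euclidean norm of a vector, and $\|\cdot\|_p$ for the $L^p$ norm under the null. For a prior $\pi$ with finite support, let
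$$
L_K^\theta(x)=\exp\Big(\theta\sum_{v\in K}x_v-\frac{\theta^2|K|}2\Big),\qquad W=W_\pi^\theta=\sum_K\pi(K)L_K^\theta .
$$
For $1<p\le2$, put $q=p/(p-1)$ and $R_p(\pi,\theta)=q\log\|W_\pi^\theta\|_p$. By Jensen's inequality, $R_p$ is at least the Kullback–Leibler divergence $\mathbb E_0[W\log W]$. If a test has level at most $a$ and average power at least $\beta$ under $\pi$, then Hölder's inequality gives
$$
\|W\|_p\ge\beta a^{-1/q}. \tag{A.1}
$$

Let $\mu_w(x)$ be the posterior probability that $w\in K$. Let $\Sigma(x)$ be the posterior covariance matrix of the indicator vector $1_K$, with rows $\Sigma_w$ and Frobenius norm $|\Sigma|$. Then $\nabla\log W=\theta\mu$ and $\nabla\mu_w=\theta\Sigma_w$.

### A.1. Some properties of Gaussian mixtures

**Lemma A.1.** *For a finite nonempty class $\mathcal K$ and $A>0$,*
$$
\min_T\Big[A\,\mathbb P_0(T=1)+\max_{K\in\mathcal K}\mathbb P_K^\theta(T=0)\Big]=\max_\pi\mathbb E_0[W_\pi^\theta\wedge A].
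$$
*The minimum is attained by an increasing test that depends only on the nodes covered by $\mathcal K$.*

*Proof.* The risk vectors of randomized tests form a compact convex set, so there is a saddle point $(T,\pi)$. The test $T$ is Bayes for $\pi$. Since $\mathbb P_0(W_\pi=A)=0$, it equals $1\{W_\pi>A\}$ almost everywhere. $\square$

**Lemma A.2.** *Let $\omega$ be a random element with finitely many values. Let $K(\omega)$ have law $\pi$, and let $u(\omega)\in\mathbb R^n$ satisfy*
$$
\langle u(\omega),u(\omega')\rangle\le\theta^2|K(\omega)\cap K(\omega')|\qquad\text{for all }\omega,\omega'.
$$
*Let $\widetilde W$ be the likelihood ratio of the mixture of the laws $\mathcal N(u(\omega),I)$ with respect to $\mathcal N(0,I)$. Then $\|\widetilde W\|_p\le\|W_\pi^\theta\|_p$.*

*Proof.* This is Kahane's convexity inequality [15] with $\Psi(x)=x^p$. That inequality states the following. For a centered Gaussian vector $g$, weights $c_i\ge0$ and a convex $\Psi$ of polynomial growth, $\mathbb E\,\Psi(\sum_ic_ie^{g_i-\mathbb Eg_i^2/2})$ does not decrease when the covariance of $g$ is increased entrywise. $\square$

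In particular, $R_p$ does not increase if we lower $\theta$, discard part of $K$, or split $K$ into disjoint pieces observed in independent copies of the noise.

The next lemma turns moments into tests. The smoothing device is that of Liu, van Handel and Verdú [18].

**Lemma A.3.** *Suppose that $R_p(\pi,\theta)\ge R$ for every prior $\pi$ on a finite class $\mathcal K$. For every $x>0$, there is an increasing test with level at most $e^{x-R}$ whose type II error at amplitude $p\theta$ is at most $e^{-(p-1)x}$ for every $K\in\mathcal K$.*

*Proof.* Let $\pi$ minimize $\mathbb E_0W^p$, and call the minimum $M$. Differentiating towards the point mass at $K$ gives $\mathbb E_K^\theta W^{p-1}\ge M$.

Let $T_\lambda f(y)=\mathbb Ef(\lambda y+\sqrt{1-\lambda^2}\,Z)$, with $Z$ standard normal. Borell's reverse hypercontractive inequality [8] states that
$$
\|T_\lambda f\|_b\ge\|f\|_a\qquad\text{if }f>0,\ \ b<a<1,\ \ \lambda^2\le\frac{1-a}{1-b}.
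$$
Take $\lambda=1/p$, $a=1/q$ and $b=1-p$. The statistic $H=T_\lambda(W^p)/M$ is increasing, and $\mathbb E_0H=1$. Under $\mathbb P_K^{p\theta}$ it has the law of $T_\lambda f(Z)/M$, where $f(z)=W(\theta1_K+z)^p$. Since $\|f\|_a\ge M^q$,
$$
\big(\mathbb E_K^{p\theta}H^{1-p}\big)^{1/(1-p)}\ge M^{q-1}\ge e^R .
$$
Reject when $H\ge e^{R-x}$, and apply Markov's inequality to $H$ and to $H^{1-p}$. $\square$

Finally, fix $\pi$ and let $J(t)=\mathbb E_0[W\log W]$ at amplitude $\sqrt t$. Then
$$
J'(t)=\tfrac12\mathbb E|\mu|^2,\qquad J''(t)=\tfrac12\mathbb E|\Sigma|^2, \tag{A.2}
$$
with expectations taken under the mixture at that amplitude (Guo, Shamai and Verdú [13]; Payaró and Palomar [21]). Indeed, observe $t1_K+B_t$, where $B$ is a Brownian motion. The first identity is Girsanov's formula. The second follows from the filtering equation $d\mu=\Sigma\,d\widetilde B$, where $\widetilde B$ is the innovation process.

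### A.2. On the last contact between two paths

Let $\pi$ be a prior on $\mathcal P_k(v)$. Draw $K$ from $\pi$ and $X$ from $\mathbb P_K^b$. Then draw $K'$ from the posterior given $X$, conditionally independently of $K$.

**Lemma A.4.** *Suppose that $\mathbb E|\mu|^2\le\Lambda$ and $(1+b^2)\mathbb E|\Sigma|^2\le\Lambda$, where $\Lambda\ge1$. Let $h=90\Lambda^{2/3}$. One can attach to each path $K$ a nonempty family $\mathcal S(K)$ of its terminal segments, not depending on $X$, such that with probability at least $0.9$,*
$$
|\mathcal S(K)|\le e^h\quad\text{and}\quad1\le|F\cap K'|\le h\ \text{ for some }F\in\mathcal S(K).
$$

*Proof.* We repeatedly use $\mathbb P(w\in K\mid X)=\mu_w$. Put $\delta=\exp(-\Lambda^{2/3})$.

*Step 1: windows.* Give each $w\in K$ the weight $\mathbb E_K^b\mu_w$. The total weight $N_K$ has mean $\mathbb E|\mu|^2\le\Lambda$. Divide $K$ into consecutive *windows*. At each stage take the longest remaining initial segment of weight at most $\delta$, or a single node if that segment is empty.

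Let $\mathcal S(K)$ consist of the terminal segments that begin at the start of a window. Two consecutive windows have total weight more than $\delta$, so $|\mathcal S(K)|\le1+2N_K/\delta$. With probability at least $39/40$ we have $N_K\le40\Lambda$, and then $|\mathcal S(K)|\le e^h$.

*Step 2: no window carries much posterior mass.* For a window $I$, let $Y_I=\sum_{w\in I}\mu_w(X)$. By the Cauchy–Schwarz inequality,
$$
|\nabla Y_I|^2\le b^2\,Y_I\sum_{w\in I}\frac{|\Sigma_w|^2}{\mu_w}.
$$
The Gaussian logarithmic Sobolev inequality (Gross [12]) states that $\mathbb E[Y\log(Y/\mathbb EY)]\le\frac12\mathbb E[|\nabla Y|^2/Y]$. Apply it under $\mathbb P_K^b$ to a window of weight at most $\delta$. Since $Y\log(Y/\mathbb EY)\ge-\mathbb EY$ everywhere, we get
$$
\log(1/\delta)\;\mathbb E_K^b[Y_I;\,Y_I>1]\le\frac{b^2}2\,\mathbb E_K^b\sum_{w\in I}\frac{|\Sigma_w|^2}{\mu_w}+\mathbb E_K^bY_I .
$$
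This also holds for a window with one node, since then $Y_I\le1$.

Sum over $I$ and average over $K$. As $\mathbb E\sum_{w\in K}|\Sigma_w|^2/\mu_w=\mathbb E|\Sigma|^2$, we obtain
$$
\mathbb E\sum_IY_I1\{Y_I>1\}\le2\Lambda^{1/3}.
$$
Hence the event $\mathcal A=\{\max_IY_I\le y\}$, with $y=80\Lambda^{1/3}$, has probability at least $39/40$.

*Step 3: no window contains many nodes of $K'$.* Let $\mu_{ww'}=\Sigma_{ww'}+\mu_w\mu_{w'}$ be the posterior probability that both $w$ and $w'$ lie on the path. Call the pair *tied* if $\mu_{ww'}>2\mu_w\mu_{w'}$. In that case $\mu_{ww'}\le2\Sigma_{ww'}$. We have
$$
\mathbb E\Big[\sum_I|I\cap K'|^2\,\Big|\,K,X\Big]=\sum_I\sum_{w,w'\in I}\mu_{ww'}\le2\sum_IY_I^2+\sum_{w,w'\in K\text{ tied}}\mu_{ww'} .
$$
Being tied depends only on $X$. So the last sum has mean $\mathbb E\sum_{\text{tied}}\mu_{ww'}^2\le4\Lambda$. On $\mathcal A$ we have $\sum_IY_I^2\le y\sum_IY_I$, and $\mathbb E\sum_IY_I\le\Lambda$. Therefore
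$$
\mathbb P\Big(\mathcal A,\ \max_I|I\cap K'|>h\Big)\le\frac{(2y+4)\Lambda}{h^2}\le\frac1{40}.
$$

Both paths start at $v$, so some window meets $K'$. Let $F$ begin at the start of the last such window $I$. Then $F\cap K'=I\cap K'$, and the lemma follows. $\square$

### A.3. Main proofs

#### A.3.1. Proof of Proposition 1

Constants $C$ depend only on the compact set containing $\theta$. Put $s=\theta^2$ and $p=1+\varepsilon$, so that $q\le2/\varepsilon$. Fix $v$. We show that every prior $\pi$ on $\mathcal P_{2k}(v)$ satisfies
$$
R_p\big(\pi,\sqrt{(1+2\varepsilon)s}\big)\ge(2-\varepsilon/2)D. \tag{A.3}
$$
Lemma A.3 with $x=3/\varepsilon$ then gives the proposition. Indeed, $e^{-3}<0.1$, $p\sqrt{1+2\varepsilon}\le(1+\varepsilon)^2$, and $3/\varepsilon\le\varepsilon D/2$ for large $D$.

*Step 1: choice of the amplitude.* Let $\bar K$ have law $\pi$, and let $K$ consist of its first $k$ nodes. Let $J$ be the function in (A.2) for the law of $K$. If $J((1+\varepsilon)s)\ge2D$, then (A.3) follows from Lemma A.2. Assume the contrary.

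Since $J$ is non-negative, non-decreasing and convex, $J'((1+\varepsilon/2)s)\le4D/(\varepsilon s)$. By the mean value theorem, there is $t\in[s,(1+\varepsilon/2)s]$ with
$$
J'(t)\le\frac{4D}{\varepsilon s},\qquad J''(t)\le\frac{8D}{(\varepsilon s)^2}.
$$
By (A.2), Lemma A.4 applies at amplitude $b=\sqrt t$ with $\Lambda=CD^{7/6}$. Thus $h$ is of order $D^{7/9}$, and
$$
qh\le CD^{31/36}=o(\varepsilon D). \tag{A.4}
$$
From now on, $W$ and $\mu$ refer to the law of $K$ at amplitude $b$. Put $V=W\mu$, so that $V_w(x)$ is the prior mean of $1\{w\in K\}L_K^b(x)$.

*Step 2: cutting the path.* Let $X$ and $K'$ be as in Lemma A.4. Given $\bar K$, choose $F$ uniformly from $\mathcal S(K)$, independently of $(X,K')$. Put
$$
K^-=K\setminus F,\qquad K^+=\bar K\setminus K^-,\qquad U_w(x)=\mathbb E_{\bar K,F}\big[1\{w\in F\}L_{K^-}^b(x)\big].
$$
We claim that
$$
q\log\big\|\,|U|\,\big\|_p\ge D-Cqh. \tag{A.5}
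$$

Let $T$ be the test for $\mathcal P_k(v)$ given by the hypothesis. It is increasing and $b\ge\theta$, so
$$
\mathbb P(W(X)<e^{D-3})\le\mathbb P(T=0)+e^{D-3}\,\mathbb P_0(T=1)\le0.15 .
$$
The event $\mathcal G=\{W(X)\ge e^{D-3},\ |\mu(X)|^2\le10\Lambda\}$ thus has probability at least $0.75$.

Let $\psi$ be the conditional probability, given $(F,X)$, that $1\le|F\cap K'|\le h$. By Lemma A.4, $\mathbb E[\psi1_{\mathcal G}]\ge e^{-h}/2$. Hence
$$
\mathbb E[\psi1_{\mathcal G'}]\ge e^{-h}/4,\qquad\text{where }\mathcal G'=\mathcal G\cap\{\psi\ge e^{-h}/4\}. \tag{A.6}
$$

Now remove the signal on $F$, by setting $X^-=X-b1_F$. Given $(\bar K,F)$, this field has law $\mathbb P_{K^-}^b$. For every set $S$, we have $L_S^b(X^-)=L_S^b(X)e^{-t|F\cap S|}$. Consequently,
$$
W(X^-)\ge W(X)\psi e^{-th},\qquad\sum_{w\in F}V_w(X^-)\ge W(X)\psi e^{-th},\qquad|V(X^-)|\le W(X)|\mu(X)| .
$$

Let $A=\frac14e^{D-3-(1+t)h}$, and define the vector-valued function $g=1\{W\ge A\}\,V/|V|$. It has non-negative entries. On $\mathcal G'$ we have $W(X^-)\ge A$, and so
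$$
\sum_{w\in F}g_w(X^-)\ge\psi e^{-th}(10\Lambda)^{-1/2}.
$$
By (A.6),
$$
\mathbb E_0\langle U,g\rangle=\mathbb E\sum_{w\in F}g_w(X^-)\ge e^{-Ch}.
$$
On the other hand, $|g|=1\{W\ge A\}$ and $\mathbb P_0(W\ge A)\le1/A$. Hölder's inequality gives $\mathbb E_0\langle U,g\rangle\le\|\,|U|\,\|_p\,A^{-1/q}$. This proves (A.5).

*Step 3: restarting beyond the cut.* Let $Z,Z',Z''$ be independent null fields and let $\eta=\sqrt{\varepsilon s}$. Define
$$
\widetilde W=\mathbb E_{\bar K,F}\big[L_{K^-}^b(Z)\,L_{K^+}^b(Z')\,L_F^\eta(Z'')\big].
$$
The sets $K^-$ and $K^+$ partition $\bar K$, the set $F$ lies in $\bar K$, and $t+\eta^2\le(1+2\varepsilon)s$. By Lemma A.2, the left side of (A.3) is at least $q\log\|\widetilde W\|_p$.

Integrating over $Z''$ alone, we find that $\widetilde WZ''_w$ has mean $\eta\widetilde V_w$, where
$$
\widetilde V_w=\mathbb E_{\bar K,F}\big[1\{w\in F\}\,L_{K^-}^b(Z)\,L_{K^+}^b(Z')\big].
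$$
For a unit vector $c$, we have $\|\langle c,Z''\rangle\|_q\le\sqrt q$. Hölder's inequality with $c=\widetilde V/|\widetilde V|$ gives
$$
\|\widetilde W\|_{L^p(Z'')}\ge\eta q^{-1/2}|\widetilde V|.
$$

Next fix $Z$ and a node $w$ with $U_w(Z)>0$. As a function of $Z'$, the ratio $\widetilde V_w/U_w(Z)$ is the likelihood ratio of a prior on sets $K^+$ for which $w\in F$. In each such set, $w$ is among the first $k$ nodes of $\bar K$, and all later nodes of $\bar K$ belong to $K^+$. So $K^+$ contains a member of $\mathcal P_k(w)$. The hypothesis at $w$ and (A.1) give
$$
\|\widetilde V_w\|_{L^p(Z')}\ge0.9\,e^{D/q}\,U_w(Z).
$$
Since $p/2\le1$, the reverse Minkowski inequality in $L^{p/2}$ yields
$$
\big\|\,|\widetilde V|\,\big\|_{L^p(Z')}\ge\Big(\sum_w\|\widetilde V_w\|_{L^p(Z')}^2\Big)^{1/2}\ge0.9\,e^{D/q}\,|U(Z)| .
$$
Finally take the $L^p$ norm in $Z$, and use (A.5):
$$
q\log\|\widetilde W\|_p\ge q\log(0.9\,\eta q^{-1/2})+D+(D-Cqh)\ge2D-C'qh .
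$$
With (A.4), this proves (A.3) for large $D$. $\square$

#### A.3.2. Proof of Theorem 1

Let $\theta_1=(\theta+\theta')/2$. Let $D_0$ be large in terms of $\theta$ and $\theta'$, and put $\varepsilon_*=e^{-D_0}$. If $\gamma_j(\theta)\le\varepsilon_*$, then $(j,\theta)$ yields evidence $D_0$, by Lemma A.1.

Define $\varepsilon_i=D_i^{-1/12}$ and $D_{i+1}=(2-\varepsilon_i)D_i$. Then $D_i\ge(3/2)^iD_0$, so that $\sum_i\varepsilon_i=O(D_0^{-1/12})$. For large $D_0$, it follows that
$$
\theta\prod_i(1+\varepsilon_i)^2\le\theta_1,\qquad D_i\ge2^{i-1}D_0 .
$$
By Proposition 1 and induction, $(2^ij,\theta_1)$ yields evidence $2^{i-1}D_0$ for every $i$. Hence $(k,\theta_1)$ yields evidence $D=D_0k/(4j)$ for every $k\ge j$.

Let $p=\min(2,\theta'/\theta_1)$. By (A.1), $R_p(\pi,\theta_1)\ge D-q$ for every prior $\pi$ on $\mathcal P_k(v)$. Lemma A.3 with $x=D/2$ gives
$$
\gamma_k(\theta')\le e^{q-D/2}+e^{-(p-1)D/2}.
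$$
This is at most $e^{-k/j}$ when $D_0$ is large. The last sentence of the theorem follows by choosing an amplitude strictly between $\theta$ and $\theta_c(G)$. $\square$

#### A.3.3. Proof of Theorem 2

We first use the exponential decay to produce a short list that contains a further node of the path.

**Lemma A.5.** *Under the hypotheses of Theorem 2, there is $\beta=\beta(\theta,j)>0$ such that, for every $\eta>0$, there are $L=L(\theta,j,\eta)\ge2$ and random sets of nodes $A_v(X)$ with the following properties.*

*(i) $\mathbb E_0|A_v|\le\eta$ for all $v$.*

*(ii) For every $(v_1,\dots,v_L)\in\mathcal P_L(v)$, there is $t\in\{2,\dots,L\}$ such that $\mathbb P^\theta_{\{v_1,\dots,v_{t-1}\}}(v_t\in A_v)\ge\beta$.*

*Proof.* If $\mathcal P_L(v)$ is empty, take $A_v=\varnothing$. Otherwise, let $\pi$ minimize $\mathbb E_0[W\log W]$ over priors on $\mathcal P_L(v)$. By data processing, the minimum is at least $(1-e^{-L/j})L/j-\log2$, which exceeds $L/(2j)$ for large $L$. Differentiating towards a point mass shows that $\mathbb E_K^\theta\log W\ge L/(2j)$ for every $K\in\mathcal P_L(v)$.

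Put $\beta=e^{-\theta^2}/(15j)$. Let $A_v=\{w:\mu_w\ge\beta\}$ if $\log W\ge L/(8j)$, and $A_v=\varnothing$ otherwise. Since $\sum_w\mu_w=L$,
$$
\mathbb E_0|A_v|\le(L/\beta)e^{-L/(8j)},
$$
which gives (i) for large $L$.

Fix $K=(v_1,\dots,v_L)$. Let $\mathbb E_t$ denote expectation with signal on the first $t$ nodes, and put $\varphi(t)=\mathbb E_t\log W$. Then $\varphi(0)\le0$, $\varphi(L)\ge L/(2j)$, and
$$
\varphi(t)-\varphi(t-1)=\mathbb E_{t-1}\log\big(1+(e^{\theta^2}-1)\mu_{v_t}\big)\in[0,\theta^2].
$$
Consider the increments after $\varphi$ first reaches $L/(4j)$. For large $L$, they sum to at least $L/(5j)$. So there is $t\ge2$ with $\varphi(t-1)\ge L/(4j)$ and $\varphi(t)-\varphi(t-1)\ge1/(5j)$.

The second inequality gives $\mathbb E_{t-1}\mu_{v_t}\ge3\beta$, so $\mu_{v_t}\ge\beta$ with probability at least $2\beta$. Since $|\nabla\log W|^2\le\theta^2L$, the Gaussian Poincaré inequality bounds the variance of $\log W$ by $\theta^2L$. Hence $\log W<L/(8j)$ with probability at most $64j^2\theta^2/L$, which is at most $\beta$ for large $L$. This proves (ii). $\square$

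We may assume $\Delta\ge2$. Let $p=\min(2,\theta'/\theta)$, and apply the lemma with $\eta=\beta^q/(128e^2\Delta)$. Put
$$
H=8L^2,\qquad n_0=\frac{k\,\Delta^{-H-1}}{2L}.
$$
We prove the bound $3e^{-(p-1)n_0}$. It is trivial if $k\le\Delta^{H+1}$, so assume that $k$ is larger.

*Step 1: pruning.* For $K\in\mathcal C_k(v)$, choose a spanning tree rooted at $v$. Let $\mathcal T_0$ be the subtree of nodes that have a descendant $H$ levels below them. It contains the root, and every node of $K$ is within distance $H$ of it. Hence $|\mathcal T_0|\ge k\Delta^{-H-1}$.

Attach to each leaf of $\mathcal T_0$ one descending path of $H$ edges. If the resulting tree has $b$ leaves and $E$ edges, then $E\ge bH$ and $E\ge k\Delta^{-H-1}$. Cutting it at its branch points gives at most $2b$ descending segments.

*Step 2: steps and jumps.* Traverse each segment as follows. First take a *step* along one edge. Then, as long as at least $L$ nodes of the segment remain, counting the current one, apply Lemma A.5(ii) to the next $L$ nodes. *Jump* from $v_1$ to $v_t$, and assign the nodes $v_1,\dots,v_{t-1}$ to this jump. Finish the segment with steps.

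The assigned sets are disjoint, because they consist of interior nodes of the segments. The numbers $r$ of steps and $n$ of jumps satisfy
$$
r\le2bL\le\frac E{4L},\qquad n\ge\frac{E-r}L\ge\frac E{2L}\ge\max(r,n_0).
$$
The steps and jumps form the edges of a rooted tree. Order it in any way as a plane tree, and number the jumps in depth-first order. Let $\mathcal K_n$ be the class of sets $K$ that produce $n$ jumps.

*Step 3: a test with independent fields.* For $K\in\mathcal K_n$, consider independent fields $X^{(1)},\dots,X^{(n)}$, where $X^{(i)}$ carries signal $\theta$ on the set assigned to the $i$th jump. Let $\mathcal E_n$ be the event that there is a plane tree with $n$ jump edges and at most $n$ step edges, whose vertices are labelled by nodes of $G$ so that:

- the root has label $v$;
- each step joins neighbors in $G$;
- if the $i$th jump goes from $x$ to $y$, then $y\in A_x(X^{(i)})$.

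For every $K\in\mathcal K_n$, this event has probability at least $\beta^n$.

There are at most $8^{n+r}$ plane trees with $n+r$ edges of two types. Under the null, each has on average at most $\Delta^r\eta^n$ admissible labellings. Summing over $r\le n$ gives $\mathbb P_0(\mathcal E_n)\le(128\Delta\eta)^n$.

By Lemma A.2 and (A.1), every prior $\pi$ on $\mathcal K_n$ satisfies
$$
R_p(\pi,\theta)\ge n\log\frac{\beta^q}{128\Delta\eta}=2n .
$$
Lemma A.3 with $x=n$ gives a test for $\mathcal K_n$ with level at most $e^{-n}$ and type II error at most $e^{-(p-1)n}$ at amplitude $\theta'$. Reject if any of these tests, for $n\ge n_0$, rejects. The risk is at most $3e^{-(p-1)n_0}$. A further union over $v$ proves the last statement of the theorem. $\square$

#### A.3.4. Proof of Theorem 3

This is a block argument of a kind standard in percolation theory (Grimmett [11]). For a block $Q$, let $Q^+$ be the union of the $3^d$ blocks centered on it. We use three facts.

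- A path of $\ell$ nodes starting in $Q$ stays in $Q^+$. A connected set that meets $Q$ and has more than $(3\ell)^d$ nodes contains such a path.
- Tests using the data in the sets $Q^+$ are independent when the blocks are at sup-distance at least $3$, in block units. Any $n$ blocks include at least $n/3^d$ that are so separated.
- At most $(2de)^n$ connected sets of $n$ blocks contain a given block.

*Part (b).* Choose $\delta>0$ so small that $2de\,\delta^{3^{-d}}\le e^{-(d+1)}$ and $1-\delta\ge e^{-\alpha/3}$. By Theorem 1, there is $\ell$ with $\ell^d\gamma_\ell(\theta)\le\delta$. A union over starting nodes shows that each local minimax test has risk at most $\delta$. We take these tests to be increasing, by Lemma A.1.

Let $n=\lceil\log m\rceil$. Under the null, the probability that there is a connected set of $n$ open blocks is at most $m^d(2de\,\delta^{3^{-d}})^n\le1/m$.

Now let $K$ be connected with $|K|\ge m^\alpha$, and let $m$ be large. The blocks that meet $K$ form a connected set, and each is open with probability at least $1-\delta$. Choose $M\ge m^\alpha\ell^{-d}(6n+1)^{-d}$ of them at mutual distance more than $3n$. Extend each to a connected set of $n$ blocks that meet $K$.

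By Harris's inequality, each of these sets is entirely open with probability at least $(1-\delta)^n\ge m^{-\alpha/2}$. These $M$ events are independent. The type II error is therefore at most $\exp(-Mm^{-\alpha/2})$, which tends to $0$.

*Part (a).* By monotonicity we may assume that $\theta_m=\theta_c>0$. Fix $\beta\in(0,1)$, and choose $\delta>0$ with $4de\,\delta^{\beta/(2\cdot3^d)}\le1/2$. Let $\mathcal Q_\ell$ be the class of loopless paths of $\ell$ nodes in $\mathbb Z^d$ that start in a given block $Q$.

Suppose that, for some $\ell$ and $\theta$, an increasing test based on $Q^+$ has level at most $\delta$ and power at least $\beta$ against all of $\mathcal Q_\ell$. We claim that $\gamma_k(\theta)\to0$.

To see this, open blocks according to the translates of this test. Reject if some connected set of $n$ blocks, containing the block of the starting node, has at least $\beta n/2$ open blocks. The level is at most
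$$
(2de)^n\,2^n\,\delta^{\beta n/(2\cdot3^d)}\le2^{-n}.
$$
A sufficiently long path meets every block of some such set. The number of open blocks in that set has mean at least $\beta n$ and variance at most $5^dn$. So the type II error is $O(1/n)$, which proves the claim.

Now apply Lemma A.1 to $\mathcal Q_\ell$ at amplitude $\theta_c$, with $A=1/\delta$. The value of the problem is at most $1$, so the optimal test has level at most $\delta$. If the value were less than $1-\beta$, this test would have power greater than $\beta$ against all of $\mathcal Q_\ell$. By continuity, the same would hold at some $\theta<\theta_c$, and the claim would contradict the definition of $\theta_c$. Hence, for every $\ell$, some prior on $\mathcal Q_\ell$ satisfies
$$
\mathbb E_0[W\wedge A]\ge1-\beta .
$$

Take $\ell=k_m$. The box $\mathbb V_m$ contains $M=\lfloor m/(3k_m)\rfloor^d$ disjoint translates of $Q^+$, and $M\to\infty$. Choose one uniformly, and plant in it a path drawn from the translated prior. The likelihood ratio $\overline W$ is an average of $M$ independent copies of $W$. It dominates the corresponding average of copies of $W\wedge A$, whose mean lies in $[1-\beta,1]$ and whose variance is at most $A/M$. The minimax risk is therefore at least
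$$
\mathbb E_0[\overline W\wedge1]\ge1-\beta-\sqrt{A/M}.
$$
Let $m\to\infty$, and then $\beta\to0$. $\square$

#### A.3.5. Proof of Proposition 2

We use a standard boosting argument. Let $\delta=N^{-2}$. By Theorem 2, there is $k=O(\log N)$ with $\gamma(\mathcal C_k,\theta')\le\delta$. The class $\mathcal C_k$ has at most $N(e\Delta)^k=N^{O(1)}$ members and can be listed in polynomial time.

Start with $\mathcal K=\mathcal C_k$. Form the Bayes test $1\{W>1\}$ for the uniform prior on $\mathcal K$. Its level and its average type II error are both at most $\delta$. Estimate its type II error against each $K\in\mathcal K$ by simulation. By Hoeffding's inequality, polynomially many samples give accuracy $\delta$ in all the estimates, except with probability $O(1/N)$ over the whole procedure.

Remove from $\mathcal K$ every set whose estimated error is at most $3\delta$. The remaining sets have true error more than $2\delta$, so they make up less than half of $\mathcal K$. Repeat with the remaining sets. After $O(\log N)$ rounds none is left.

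Reject if any of the tests so constructed rejects. The level is $O(\delta\log N)$, and the type II error is at most $4\delta$ on $\mathcal C_k$. The test is increasing, and every larger connected set contains a member of $\mathcal C_k$. So the same bound holds for larger clusters. $\square$

## References

[1] Aizenman, M. and Barsky, D.J. (1987). Sharpness of the phase transition in percolation models. *Comm. Math. Phys.* **108** 489–526.

[2] Aizenman, M. and Newman, C.M. (1984). Tree graph inequalities and critical behavior in percolation models. *J. Stat. Phys.* **36** 107–143.

[3] Arias-Castro, E., Candès, E.J. and Durand, A. (2011). Detection of an anomalous cluster in a network. *Ann. Statist.* **39** 278–304.

[4] Arias-Castro, E., Candès, E.J., Helgason, H. and Zeitouni, O. (2008). Searching for a trail of evidence in a maze. *Ann. Statist.* **36** 1726–1757.

[5] Arias-Castro, E. and Grimmett, G.R. (2013). Cluster detection in networks using percolation. *Bernoulli* **19** 676–719.

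[6] Benjamini, I., Pemantle, R. and Peres, Y. (1998). Unpredictable paths and percolation. *Ann. Probab.* **26** 1198–1211.

[7] Berger, N. and Peres, Y. (2013). Detecting the trail of a random walker in a random scenery. *Electron. J. Probab.* **18**. arXiv:1210.0314.

[8] Borell, C. (1982). Positivity improving operators and hypercontractivity. *Math. Z.* **180** 225–234.

[9] Chatterjee, S. and Zeitouni, O. (2018). Thresholds for detecting an anomalous path from noisy environments. *Ann. Appl. Probab.* **28** 2635–2663.

[11] Grimmett, G. (1999). *Percolation*, 2nd ed. Berlin: Springer.

[12] Gross, L. (1975). Logarithmic Sobolev inequalities. *Amer. J. Math.* **97** 1061–1083.

[13] Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* **51** 1261–1282.

[14] Junk, S. and Lacoin, H. (2024). Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

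[15] Kahane, J.-P. (1985). Sur le chaos multiplicatif. *Ann. Sci. Math. Québec* **9** 105–150.

[16] Kahn, J., Kalai, G. and Linial, N. (1988). The influence of variables on Boolean functions. In *Proc. 29th FOCS* 68–80.

[17] Langovoy, M., Wittich, O. and Davies, P.L. (2011). Unsupervised nonparametric detection of unknown objects in noisy images based on percolation theory. arXiv:1102.5019.

[18] Liu, J., van Handel, R. and Verdú, S. (2018). Second-order converses via reverse hypercontractivity. arXiv:1812.10129.

[19] Menshikov, M.V. (1986). Coincidence of critical points in percolation problems. *Soviet Math. Dokl.* **33** 856–859.

[20] Patil, G.P. and Taillie, C. (2003). Geographic and network surveillance via scan statistics for critical area detection. *Statist. Sci.* **18** 457–465.

[21] Payaró, M. and Palomar, D.P. (2009). Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inform. Theory* **55** 3613–3628.

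[22] Qian, J. and Saligrama, V. (2014). Efficient minimax signal detection on graphs. arXiv:1411.6203.

[23] Talagrand, M. (1994). On Russo's approximate zero-one law. *Ann. Probab.* **22** 1576–1587.
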